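\documentclass[12pt,journal]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{construction}{Construction}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\newtheorem{problem}{Problem}[section]
\newenvironment{thmbis}[1]
 {\renewcommand{\thetheorem}{\ref{#1}}\addtocounter{theorem}{-1}\begin{theorem}}
 {\end{theorem}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{Q}}
\newcommand{\qi}[1]{\langle #1\rangle}
\newcommand{\Zp}{\mathbb Z_{(p)}}

\begin{document}

\title{On symmetric set systems with few intersection sizes modulo a prime power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a prime power and let $L$ be a set of $s$ residues modulo $q$. Consider a family of subsets of an $n$ element set whose pairwise intersections have sizes in $L$ and whose members have sizes outside $L$. In 2001, Babai, Frankl, Kutin and \v{S}tefankovi\v{c} proved that such a family has $O(n^{2^{s-1}})$ members. They showed that their method cannot give a smaller exponent, and suspected that this exponent is far from the truth. In this paper, we confirm their suspicion for families whose intersection sizes are governed by a Johnson, Grassmann or Hamming scheme. For these families the exponent is linear in $s$, uniformly in $q$, which is optimal up to a constant factor. In particular, the technique of Frankl and Kutin for exceeding $n^s$ can never reach a superlinear exponent. We also prove an exponent polynomial in $s$ for families given by an arbitrary multivariate polynomial of bounded degree. The question for unrestricted families remains open.
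\end{abstract}

\section{Introduction}

The modular Frankl--Wilson theorem bounds the size of a set system by the number of residues taken by its intersection sizes. Let $q\ge2$ be an integer and let $L\subset\mathbb Z_q$ with $|L|=s$. A family $\mathcal F$ of subsets of $[n]:=\{1,\ldots,n\}$ is an {\it $L$-system modulo $q$} if, modulo $q$, we have $|F|\notin L$ and $|F\cap F'|\in L$ for all distinct $F,F'\in\mathcal F$. When $q$ is a prime, such a family has $O(n^s)$ members \cite{FW,DFS}. When $q$ has two distinct prime factors, Grolmusz \cite{Gro00} showed that its size can be superpolynomial in $n$.

Prime powers lie between these two cases. Babai, Frankl, Kutin and \v{S}tefankovi\v{c} \cite{BFKS} proved that $|\mathcal F|\le\sum_{i\le 2^{s-1}}\binom ni$ for every prime power $q$. Their proof uses a polynomial that $p$-adically separates the size of a member from $L+q\mathbb Z$, and they showed that degree $2^{s-1}$ can be necessary for such a polynomial. Better bounds are known when $q$ is restricted or $L$ has a special form, for example when $L$ is an interval \cite{BFKS,KZ,XY,Heg}. In the other direction, Kutin \cite{Kut} extended an argument of Frankl to obtain families of size $n^{s+\Omega(s^{1-\varepsilon})}$. The authors of \cite[Section 10]{BFKS} suspected that their upper bound is far from the truth, which leads to the following question.

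\begin{question}\label{question_main}
Can the exponent $2^{s-1}$ be replaced by a polynomial in $s$, or even by a linear function of $s$, that does not depend on the prime power $q$?
\end{question}

We answer Question~\ref{question_main} for two classes of families, which contain the standard polynomial constructions. We do not answer it for arbitrary families.

Let $Q$ be either $1$ or a prime power, with no relation to $q$ assumed. Write $\mathcal G_Q(v,N)$ for the set of $N$-subsets of $[v]$ if $Q=1$, and for the set of $N$-dimensional subspaces of $\mathbb F_Q^v$ otherwise. When $Q=1$, the dimension of a set means its size. For $v\ge N\ge1$, a family is {\it of type $\mathcal G_Q(v,N)$} if its members can be listed without repetition as $F_A$, $A\in\mathcal G_Q(v,N)$, so that $|F_A\cap F_B|$ modulo $q$ depends only on $\dim(A\cap B)$. Nothing else is assumed about the sets $F_A$. Frankl's technique \cite{Fra} of applying a polynomial to a complete uniform hypergraph, which underlies the lower bound above, produces families of this type with $Q=1$. Our main result is the following.

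\begin{theorem}\label{theorem_main}
Let $q$ be a prime power and $|L|=s$. If $\mathcal F\subset2^{[n]}$ is an $L$-system modulo $q$ of type $\mathcal G_Q(v,N)$, then
$$|\mathcal F|\le C\,n^{4(s+1)},$$
where $C$ depends only on $Q$ and $N$. If $v\ge7N$, then also $|\mathcal F|\le n^{8(s+1)}$.
\end{theorem}

The exponent has the right order, since $\binom{[n]}{s}$ is such a family for $L=\{0,\ldots,s-1\}$ and $q>s$.

In the second class no symmetry between coordinates is required. A family is {\it of product type $[m]^N$} if its members can be listed without repetition as $F_x$, $x\in[m]^N$, so that $|F_x\cap F_y|$ modulo $q$ depends only on $Z=\{i:x_i=y_i\}$. This residue can be written uniquely as $\sum_{U\subseteq Z}c_U$ with $c_U\in\mathbb Z_q$. The {\it degree} of the family is the largest $|U|$ with $c_U\ne0$. Such families were used by Grolmusz \cite{Gro00,Gro02}.

\begin{theorem}\label{theorem_product}
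Let $q$ be a prime power and $|L|=s$. Let $\mathcal F\subset2^{[n]}$ be an $L$-system modulo $q$ of product type $[m]^N$, where $m\ge4$ and $N\ge1$.
\begin{itemize}
\item[(1)] If $\mathcal F$ has degree $t$, then $|\mathcal F|\le n^{4(s+1)^{2^t}}$.
\item[(2)] If $|F_x\cap F_y|$ modulo $q$ depends only on the Hamming distance between $x$ and $y$, then $|\mathcal F|\le n^{8(s+1)}$, whatever the degree is.
\end{itemize}
\end{theorem}

Grolmusz's superpolynomial families modulo $6$ satisfy the symmetry condition in (2), so the assumption that $q$ is a prime power cannot be dropped.

We do not look for a polynomial that separates a residue from $L$. Instead we show that a polynomial of low degree which avoids one of its residues along a long interval must take many residues there. Below, $\qbin xi$ is the Gaussian binomial coefficient, which equals $\binom xi$ when $Q=1$.

\begin{theorem}\label{theorem_values}
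Let $q$ be a prime power, let $Q,d,N$ be positive integers, and let $f(x)=\sum_{i=0}^dc_i\qbin xi$ with $c_i\in\mathbb Z$. Suppose that $f(0),\ldots,f(N-1)$ occupy at most $s$ residue classes modulo $q$, none of which contains $f(N)$. Then
$$N<4d(s+1).$$
\end{theorem}

Separating polynomials give only $N\le 2^{s-1}d$ here. The difficulty is that a polynomial can be constant modulo $q$ on whole residue classes modulo a much smaller number, so one residue may be taken very often. We locate a class on which the derivative is $p$-adically largest and count values only there. The earlier work closest in spirit is that of Gopalan \cite{Gop}, who proved limits on symmetric polynomials in explicit Ramsey constructions, where the number of residues is not the parameter.

The rest of the paper is arranged as follows. Section~\ref{sec_constructions} recalls how the two classes arise. Section~\ref{sec_lemmas} contains three lemmas. Theorems~\ref{theorem_values} and~\ref{theorem_main} are proved in Section~\ref{sec_main}, and Theorem~\ref{theorem_product} in Section~\ref{sec_product}. Open problems are listed in Section~\ref{sec_conclusion}.

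Notations: throughout, $q=p^r$ with $p$ a prime, $\nu$ is the $p$-adic valuation, and $\Zp=\{a\in\mathbb Q:\nu(a)\ge0\}$. A bar denotes reduction modulo $p$. For $x\in\mathbb Z$ put $\qi x=(Q^x-1)/(Q-1)$, with $\qi x=x$ when $Q=1$, so that $\qi x-\qi y=Q^y\qi{x-y}$. Define
$$B_i(z)=\prod_{j=0}^{i-1}\frac{z-\qi j}{\qi i-\qi j}\in\mathbb Q[z].$$
Then $B_i$ has degree $i$, and $B_i(\qi x)=\qbin xi$ for all $x\ge0$.

\section{Two Constructions}\label{sec_constructions}

Both constructions in this section are standard, see \cite{Fra,Kut,Gro02}. They show that every polynomial gives a family of one of our two types.

\begin{construction}\label{construction_symmetric}
Let $c_0,\ldots,c_d$ be nonnegative integers with $c_d>0$ and $1\le d\le N$. The ground set consists of $c_i$ copies of each $U\in\mathcal G_Q(v,i)$, for $0\le i\le d$. For $A\in\mathcal G_Q(v,N)$, let $F_A$ consist of all copies of all $U\subseteq A$. Then
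$$|F_A\cap F_B|=\sum_{i=0}^dc_i\qbin{\dim(A\cap B)}{i}.$$
As $v\to\infty$, this family has $\Theta(n^{N/d})$ members.
\end{construction}

\begin{construction}\label{construction_product}
Let $c_U$, $U\subseteq[N]$, be nonnegative integers. The ground set consists of $c_U$ copies of each map $U\to[m]$. For $x\in[m]^N$, let $F_x$ consist of all copies of all restrictions of $x$. Then $|F_x\cap F_y|=\sum_{U\subseteq Z}c_U$, where $Z=\{i:x_i=y_i\}$.
\end{construction}

\begin{remark}\label{remark_square}
The coefficient $4$ in Theorem~\ref{theorem_main} cannot be replaced by a number smaller than $3/2$. Take $q=2^r\ge16$, $Q=1$ and $N=q/2-3$, and use Construction~\ref{construction_symmetric} with $(x+2)^2=4+5x+2\binom x2$. The square roots of $1$ modulo $q$ are $\pm1$ and $q/2\pm1$. So we obtain an $L$-system in which $L$ is the set of squares other than $1$. Here $s=\lfloor q/6\rfloor+1$, and the exponent is $N/2\ge 3s/2-3$.
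\end{remark}

\section{Three lemmas}\label{sec_lemmas}

The first lemma is the usual inclusion matrix argument, carried out over $\mathbb Z_q$.

\begin{lemma}[Rank Lemma]\label{lemma_rank}
Let $\mathcal P$ be a finite poset, and let $c_U\in\mathbb Z_q$ and $X_U,Y_U\subseteq[n]$ for $U\in\mathcal P$. Suppose that for all $S,T\in\mathcal P$,
$$|X_S\cap Y_T|\equiv\sum_{U\le S,\ U\le T}c_U\pmod q.$$
Then at most $n$ of the $c_U$ are nonzero.
\end{lemma}
\begin{proof}
Let $M=(|X_S\cap Y_T|)$, viewed over $\mathbb Z_q$. Since $M$ factors through $\mathbb Z_q^n$, its image is a subgroup of a finite abelian group with $n$ generators. Hence the image can be generated by $n$ elements. On the other hand, $M=E^{\mathsf T}\operatorname{diag}(c_U)E$, where $E$ is the zeta matrix of $\mathcal P$. As $E$ is unitriangular, the image of $M$ is isomorphic to $\bigoplus_Uc_U\mathbb Z_q$. This is a direct sum of cyclic $p$-groups, and it needs one generator for each nonzero summand.
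\end{proof}

For the second lemma assume that $p\nmid Q$. Let $K$ be the least positive integer with $p\mid\qi K$, and put $e=\nu(\qi K)$. Two of $\qi0,\ldots,\qi p$ are congruent modulo $p$, so $2\le K\le p$. We have $Q^K\equiv1\pmod p$, and $Q^K\equiv1\pmod 8$ when $p=2$. The lifting-the-exponent formula therefore gives
\begin{equation}\label{eq_valuation}
\nu(\qi x)=\begin{cases}0,& K\nmid x,\\ e+\nu(x/K),& K\mid x.\end{cases}
\end{equation}
We call the numbers $h=Kp^a$, $a\ge0$, the {\it scales}. The next lemma is an explicit form of Amice's local analyticity of binomial polynomials \cite{Ami}; see \cite{Con} for $Q$-analogues.

\begin{lemma}[Expansion Lemma]\label{lemma_expansion}
Let $p\nmid Q$, let $h$ be a scale, and let $0\le u\le p-1$ be an integer. Suppose that $R\in\mathbb Q[z]$ has degree less than $(u+1)h$ and that $R(\qi x)\in\Zp$ for all $x\ge0$. For an integer $x_0\ge0$ write
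$$R(\qi{x_0}+\qi h w)=\sum_jb_jw^j.$$
Then $\nu(b_j)\ge\max\{0,j-u\}$ for every $j$.
\end{lemma}
\begin{proof}
The matrix $(B_i(\qi x))_{x,i\ge0}$ is integral and unitriangular, so $R$ is a $\Zp$-linear combination of the $B_i$ with $i<(u+1)h$. We may thus assume that $R=B_i$. Write $h=Kp^a$. For $0\le \ell\le a$, let $M_\ell$ be the number of $k\in\{0,\ldots,i-1\}$ with $k\equiv x_0\pmod{Kp^\ell}$. Then $M_\ell\ge\lfloor i/(Kp^\ell)\rfloor$.

The numerator of $B_i(\qi{x_0}+\qi hw)$ is the product over $0\le k<i$ of
$$Q^k\qi{x_0-k}+\qi hw=p^{\gamma_k}(\alpha_k+\beta_kw),\qquad \gamma_k=\min\{\nu(\qi{x_0-k}),e+a\}.$$
Here $\alpha_k,\beta_k\in\Zp$, and $p\mid\beta_k$ except for the $M_a$ indices with $k\equiv x_0\pmod h$. So the coefficient of $w^j$ in $\prod_k(\alpha_k+\beta_kw)$ has valuation at least $\max\{0,j-M_a\}$.

By Eq.~(\ref{eq_valuation}), $\sum_k\gamma_k=eM_0+M_1+\cdots+M_a$. Since $i<Kp^{a+1}$, the denominator of $B_i$ has valuation
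$$\sum_{k=1}^i\nu(\qi k)=e\Big\lfloor\frac iK\Big\rfloor+\sum_{\ell=1}^a\Big\lfloor\frac i{Kp^\ell}\Big\rfloor.$$
Comparing term by term, $\sum_k\gamma_k$ exceeds this by at least $M_a-\lfloor i/h\rfloor\ge0$. Consequently,
$$\nu(b_j)\ge M_a-\lfloor i/h\rfloor+\max\{0,j-M_a\}\ge\max\{0,j-\lfloor i/h\rfloor\},$$
and $\lfloor i/h\rfloor\le u$.
\end{proof}

The third lemma counts values away from the critical points.

\begin{lemma}[Counting Lemma]\label{lemma_count}
Let $g\in\Zp[w]$ satisfy $\deg\bar g\le D$ and $\bar g'\ne0$. Let $\delta,b$ be positive integers. Suppose that the integers $w_0,\ldots,w_{Y-1}$ are distinct modulo $p^\delta$, and that $w_y\equiv w_{y'}\pmod p$ if and only if $y\equiv y'\pmod b$. Then the values $g(w_y)$ occupy at least
$$\frac YD\Big(1-\frac{2(D-1)}b\Big)$$
residue classes modulo $p^\delta$.
\end{lemma}
\begin{proof}
The polynomial $\bar g$ is not constant, so it takes each value at most $D$ times on $\mathbb F_p$. If $Y\le b$, the $w_y$ are distinct modulo $p$, and we get at least $Y/D$ classes.

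Let $Y>b$, and call $y$ regular if $\bar g'(\bar w_y)\ne0$. At most $(D-1)\lceil Y/b\rceil\le2(D-1)Y/b$ indices are not regular. If $y\ne y'$ are regular and congruent modulo $b$, then Taylor's formula gives
$$\nu\big(g(w_y)-g(w_{y'})\big)=\nu(w_y-w_{y'})<\delta.$$
So a given residue modulo $p^\delta$ is taken by at most one regular index in each class modulo $b$. It is taken in at most $D$ of these classes, and the bound follows.
\end{proof}

\section{A proof of Theorem~\ref{theorem_main}}\label{sec_main}

We first prove Theorem~\ref{theorem_values}. In the next two lemmas, $f,Q,d,N,s$ are as in that theorem, and $P=\sum_{i\le d}c_iB_i$. Thus $f(x)=P(\qi x)$, and $P$ is not constant because $f(0)\ne f(N)$.

\begin{lemma}\label{lemma_divisible}
If $p\mid Q$, then $N\le s+d-1$.
\end{lemma}
\begin{proof}
Here $Q>1$, and $f(x)-f(N)$ is a nonzero polynomial in $Q^x$ of degree $d'\le d$. Extend $\nu$ to an algebraic closure of $\mathbb Q$ and write
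$$f(x)-f(N)=c\prod_{i=1}^{d'}(Q^x-\rho_i),\qquad\rho_1=Q^N.$$
At least $N-(d-1)$ integers $x\in\{0,\ldots,N-1\}$ satisfy $x\nu(Q)\ne\nu(\rho_i)$ for all $i$. For these $x$,
$$\nu\big(f(x)-f(N)\big)=\nu(c)+\sum_{i=1}^{d'}\min\{x\nu(Q),\nu(\rho_i)\}.$$
Every summand is nondecreasing in $x$, and the first is strictly increasing. So these valuations are distinct. They are all smaller than $r$, and hence the corresponding values $f(x)$ are distinct modulo $q$.
\end{proof}

\begin{lemma}\label{lemma_scale}
Let $p\nmid Q$, let $h$ be a scale, and put $u=\lfloor(d-1)/h\rfloor$. Assume either that $p$ is odd and $u\le p-3$, or that $p=2$ and $h\ge\max\{2d,4\}$. Then
$$s\ge\frac{\lfloor N/h\rfloor}{u+1}\Big(1-\frac{2u}p\Big).$$
\end{lemma}
\begin{proof}
Let $\lambda=\min_{x\ge0}\nu(P'(\qi x))$. Since $P'\ne0$ and the $\qi x$ are distinct integers, this minimum is finite and is attained at some $x^*$. For $x_0\ge0$ define
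$$g_{x_0}(w)=\frac{P(\qi{x_0}+\qi hw)-P(\qi{x_0})}{p^\lambda\qi h}.$$
Then $g_{x_0}(0)=0$ and $g_{x_0}'(w)=R(\qi{x_0}+\qi hw)$, where $R=p^{-\lambda}P'$. Writing $g_{x_0}'=\sum_jb_jw^j$, we have $g_{x_0}=\sum_jb_jw^{j+1}/(j+1)$.

First, we claim that for every $x_0\ge0$,
\begin{equation}\label{eq_integral}
g_{x_0}\in\Zp[w]\quad\text{and}\quad\deg\bar g_{x_0}\le u+1.
\end{equation}
Let $p$ be odd. The expansion lemma gives $\nu(b_j)\ge\max\{0,j-u\}$. For $j\le u$, the number $j+1$ is prime to $p$. For $j>u$, it suffices to show that $j-u>\ell$, where $\ell=\nu(j+1)$. This is clear when $\ell=0$, and otherwise $j-u\ge p^\ell-1-(p-3)>\ell$. Now let $p=2$. Then $u=0$, and $h/2$ is a scale with $h/2\ge d$. Apply the expansion lemma at the scale $h/2$. As $\nu(\qi h/\qi{h/2})=1$, it gives $\nu(b_j)\ge2j$ for all $j$, and $2j>\nu(j+1)$ for $j\ge1$. This proves Eq.~(\ref{eq_integral}).

For a given $x_0$ and $y\ge0$, let $w_y=Q^{x_0}\qi{hy}/\qi h$, which is an integer. Then $\qi{x_0+hy}=\qi{x_0}+\qi hw_y$. Together with Eq.~(\ref{eq_valuation}), this gives
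\begin{equation}\label{eq_line}
f(x_0+hy)=f(x_0)+p^\lambda\qi h\,g_{x_0}(w_y)\quad\text{and}\quad\nu(w_y-w_{y'})=\nu(y-y').
\end{equation}
Put $Y=\lfloor N/h\rfloor$ and $\delta=r-\lambda-\nu(\qi h)$. We may assume that $Y\ge1$.

Next, we claim that
\begin{equation}\label{eq_period}
\nu(T)<\delta\quad\text{for all }1\le T\le Y.
\end{equation}
To see this, take $x_0=N-hT$. Since $g_{x_0}\in\Zp[w]$ has no constant term and $\nu(w_T)=\nu(T)$, Eq.~(\ref{eq_line}) yields
$$r>\nu\big(f(N)-f(x_0)\big)\ge\lambda+\nu(\qi h)+\nu(T),$$
as claimed. In particular $\delta\ge1$.

Finally, let $x_0\in\{0,\ldots,h-1\}$ be congruent to $x^*$ modulo $h$, and write $x^*=x_0+hy^*$. Then $g_{x_0}'(w_{y^*})=R(\qi{x^*})$ is a unit, so $\bar g_{x_0}'\ne0$. By Eqs.~(\ref{eq_line}) and~(\ref{eq_period}), the integers $w_0,\ldots,w_{Y-1}$ satisfy the hypotheses of the counting lemma with $b=p$. The points $x_0+hy$ with $0\le y<Y$ are all smaller than $N$. The values of $f$ at two of them agree modulo $q$ exactly when the corresponding values $g_{x_0}(w_y)$ agree modulo $p^\delta$. The counting lemma with $D=u+1$ completes the proof.
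\end{proof}

\begin{thmbis}{theorem_values}
Let $q$ be a prime power, let $Q,d,N$ be positive integers, and let $f(x)=\sum_{i=0}^dc_i\qbin xi$ with $c_i\in\mathbb Z$. Suppose that $f(0),\ldots,f(N-1)$ occupy at most $s$ residue classes modulo $q$, none of which contains $f(N)$. Then $N<4d(s+1)$.
\end{thmbis}
\begin{proof}
By Lemma~\ref{lemma_divisible}, we may assume that $p\nmid Q$.

If $p=2$, let $h$ be the least power of $2$ with $h\ge\max\{2d,4\}$. Then $h\le4d$, and Lemma~\ref{lemma_scale} gives $\lfloor N/h\rfloor\le s$. Hence $N<h(s+1)\le4d(s+1)$.

Suppose that $p$ is odd and $K<4d$. Let $h_1$ be the least scale with $h_1\ge d$. If $h_1\le4d$, then Lemma~\ref{lemma_scale} applies to $h_1$ with $u=0$, and again $N<h_1(s+1)\le4d(s+1)$. If $h_1>4d$, then $h_1\ne K$, so $h=h_1/p$ is a scale with $h<d<ph/4$. For this scale $1\le u<p/4$, which implies $p\ge5$ and $u\le p-3$. Lemma~\ref{lemma_scale} gives $\lfloor N/h\rfloor\le2(u+1)s$. Since $(u+1)h\le d-1+h<2d$, we obtain
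$$N<2(u+1)hs+h<4ds+d.$$

It remains to treat the case $4d\le K$, in which $d<p$. Write $P(z)-P(0)=p^\kappa g(z)$, where $\kappa\in\mathbb Z$, $g\in\Zp[z]$ and $\bar g\ne0$. As $g(0)=0$ and $\deg g<p$, we have $\bar g'\ne0$. Put $\delta=r-\kappa$. For $1\le T\le N$,
$$r>\nu\big(f(N)-f(N-T)\big)\ge\kappa+\nu\big(\qi N-\qi{N-T}\big)=\kappa+\nu(\qi T).$$
Thus $\delta\ge1$, and $\qi0,\ldots,\qi{N-1}$ are distinct modulo $p^\delta$. The counting lemma with $w_y=\qi y$, $b=K$ and $D=d$ gives $s\ge N/(2d)$.
\end{proof}

We now return to set systems.

\begin{thmbis}{theorem_main}
Let $q$ be a prime power and $|L|=s$. If $\mathcal F\subset2^{[n]}$ is an $L$-system modulo $q$ of type $\mathcal G_Q(v,N)$, then $|\mathcal F|\le C\,n^{4(s+1)}$, where $C$ depends only on $Q$ and $N$. If $v\ge7N$, then also $|\mathcal F|\le n^{8(s+1)}$.
\end{thmbis}
\begin{proof}
If $v<3N$, then $|\mathcal F|$ is bounded in terms of $Q$ and $N$. So assume that $v\ge3N$, in which case $\dim(A\cap B)$ takes all the values $0,\ldots,N$. By unitriangularity there are integers $c_0,\ldots,c_N$ with
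$$|F_A\cap F_B|\equiv\sum_{i=0}^Nc_i\qbin{\dim(A\cap B)}i\pmod q.$$
Let $d$ be the largest index with $q\nmid c_d$. The right side lies in $L$ exactly when $\dim(A\cap B)<N$. Hence $d\ge1$, and Theorem~\ref{theorem_values} gives
\begin{equation}\label{eq_ratio}
N/d<4(s+1).
\end{equation}

Decompose the ambient space as $V_0\oplus W\oplus W'$ with $\dim W=\dim W'=N$. When $Q=1$, read direct sums as disjoint unions. For $0\le j\le N$, fix $W_j\subseteq W$ and $W_j'\subseteq W'$ of dimension $j$. Let $\mathcal P$ be the poset of subspaces of $V_0$ of dimension at most $d$, and for $S\in\mathcal P$ put
$$A_S=S\oplus W_{N-\dim S},\qquad A_S'=S\oplus W'_{N-\dim S}.$$
Then $A_S\cap A_T'=S\cap T$, so $|F_{A_S}\cap F_{A_T'}|\equiv\sum_{U\subseteq S\cap T}c_{\dim U}\pmod q$, where $U$ runs over subspaces. By the rank lemma,
$$n\ge\qbin{v-2N}d.$$

If $Q\ge2$, then $n\ge Q^{d(v-3N)}$ and $|\mathcal F|\le Q^{vN}$. Hence $|\mathcal F|\le Q^{3N^2}n^{N/d}$, and $|\mathcal F|\le n^{2N/d}$ when $v\ge7N$.

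If $Q=1$, put $\tau=v/N\ge3$. Then $n\ge(\tau-2)^d$ and $|\mathcal F|\le(3\tau)^N$. We have $3\tau\le9(\tau-2)$, and $3\tau\le(\tau-2)^2$ when $\tau\ge7$. Hence $|\mathcal F|\le9^Nn^{N/d}$, and $|\mathcal F|\le n^{2N/d}$ when $v\ge7N$.

In both cases the result follows from Eq.~(\ref{eq_ratio}).
\end{proof}

\section{A proof of Theorem~\ref{theorem_product}}\label{sec_product}

A function $f$ from the subsets of a finite set $\Omega$ to $\mathbb Z_q$ has a unique expansion $f(Z)=\sum_{U\subseteq Z}c_U$. It has {\it degree at most $d$} if $c_U=0$ whenever $|U|>d$. We first show that if $f$ has few values, then its leading coefficients have small additive order outside a small set of variables.

\begin{lemma}\label{lemma_order}
Let $f:2^\Omega\to\mathbb Z_q$ have degree at most $d$, where $d\ge1$, and take at most $\sigma$ values. Put $M=\sigma^{2^{d-1}}$. Then there are a set $J\subseteq\Omega$ with $|J|\le d2^{d-1}M$ and a power $M'\le M$ of $p$ such that the restriction of $M'f$ to $2^{\Omega\setminus J}$ has degree at most $d-1$.
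\end{lemma}
\begin{proof}
The elements of $\mathbb Z_q$ of order at most $M$ form a subgroup $H$, and $M'=|H|$ is a power of $p$ with $M'\le M$. Take a maximal collection of disjoint $d$-sets $U_1,\ldots,U_k$ with $c_{U_i}\notin H$, and let $J$ be their union. It suffices to prove that $k<2^{d-1}M$. Suppose otherwise.

Write $U_i=\{u_{i,1},\ldots,u_{i,d}\}$ and $V_j=\{u_{i,j}:i\in[k]\}$. Choose $Z_j\subseteq V_j$ for $2\le j\le d$ independently and uniformly at random. For $Z\subseteq V_1$ put
$$g(Z)=\sum_{I\subseteq\{2,\ldots,d\}}(-1)^{d-1-|I|}f\Big(Z\cup\bigcup_{j\in I}Z_j\Big).$$
This sum has $2^{d-1}$ terms, so $g$ takes at most $M$ values. Also, $g(Z)$ is the sum of $c_U$ over those $U\subseteq Z\cup Z_2\cup\cdots\cup Z_d$ which meet each of $Z_2,\ldots,Z_d$. As $f$ has degree at most $d$, it follows that
$$g(Z)=g(\emptyset)+\sum_{i:\,u_{i,1}\in Z}a_i,\qquad a_i=\sum_{z_2\in Z_2,\ldots,z_d\in Z_d}c_{\{u_{i,1},z_2,\ldots,z_d\}}.$$

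Fix $i$, and fix all the random choices except those for $u_{i,2},\ldots,u_{i,d}$. The alternating sum of $a_i$ over the remaining $2^{d-1}$ outcomes is $c_{U_i}\notin H$. So $a_i\notin H$ with probability at least $2^{-(d-1)}$. Hence for some choice of $Z_2,\ldots,Z_d$, at least $M$ of the $a_i$ have order greater than $M$, say $a_1,\ldots,a_M$.

Let $\Sigma_j$ be the set of subset sums of $a_1,\ldots,a_j$. Either $|\Sigma_j|>|\Sigma_{j-1}|$, or $\Sigma_{j-1}$ is invariant under adding $a_j$ and so has more than $M$ elements. Since $|\Sigma_0|=1$, we conclude that $|\Sigma_M|>M$. Thus $g$ takes more than $M$ values, a contradiction.
\end{proof}

\begin{lemma}\label{lemma_cube}
Let $f:2^{[N]}\to\mathbb Z_q$ have degree at most $t$ and take at most $\sigma$ values, where $t\ge1$ and $\sigma\ge2$. If $f(Z)\ne f(\emptyset)$ for all $Z\ne\emptyset$, then $N\le2t\sigma^{2^t}$.
\end{lemma}
\begin{proof}
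Restricting a function or multiplying it by an integer does not increase its number of values. So we can apply Lemma~\ref{lemma_order} successively with $d=t,t-1,\ldots,1$. The number of variables removed is at most
$$\sum_{d=1}^td2^{d-1}\sigma^{2^{d-1}}\le t2^t\sigma^{2^{t-1}}\le t\sigma^{2^t}.$$
Let $\Omega$ be the set of remaining variables. We obtain a power $q'\le\sigma^{2^t}$ of $p$ such that $q'f$ is constant on $2^\Omega$, and we may assume that $q'\mid q$.

On $2^\Omega$, the values of $f-f(\emptyset)$ lie in $(q/q')\mathbb Z_q\cong\mathbb Z_{q'}$, and so do its coefficients. Hence there is a function $G:2^\Omega\to\mathbb Z$ of degree at most $t$, with positive values, such that $q'\mid G(Z)$ if and only if $Z=\emptyset$.

We finish with the standard use of Lucas's theorem \cite{FW,BBR}. The function $\binom{G(Z)-1}{q'-1}$ has degree at most $t(q'-1)$. Modulo $p$ it equals $1$ at $Z=\emptyset$ and $0$ elsewhere. So its coefficient at $\Omega$ is $\pm1$ modulo $p$, and $|\Omega|\le t(q'-1)\le t\sigma^{2^t}$.
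\end{proof}

\begin{thmbis}{theorem_product}
Let $q$ be a prime power and $|L|=s$. Let $\mathcal F\subset2^{[n]}$ be an $L$-system modulo $q$ of product type $[m]^N$, where $m\ge4$ and $N\ge1$.
\begin{itemize}
\item[(1)] If $\mathcal F$ has degree $t$, then $|\mathcal F|\le n^{4(s+1)^{2^t}}$.
\item[(2)] If $|F_x\cap F_y|$ modulo $q$ depends only on the Hamming distance between $x$ and $y$, then $|\mathcal F|\le n^{8(s+1)}$, whatever the degree is.
\end{itemize}
\end{thmbis}
\begin{proof}
Let $\varphi(Z)=\sum_{U\subseteq Z}c_U$ give the intersection sizes modulo $q$, and let $t$ be its degree. We have $\varphi(Z)\in L$ exactly when $Z\ne[N]$, so $t\ge1$. Fix a $t$-set $U_0$ with $c_{U_0}\ne0$.

Let $\mathcal P$ be the poset of partial maps from $U_0$ to $[m-2]$, ordered by restriction. Extend each $S\in\mathcal P$ to a word $x(S)\in[m]^N$ using the symbol $m-1$, and to a word $y(S)$ using the symbol $m$. Then $x(S)$ and $y(T)$ agree exactly on the domain of the largest common restriction of $S$ and $T$. So the rank lemma applies to the sets $F_{x(S)}$ and $F_{y(T)}$, a partial map with domain $U$ having coefficient $c_U$. It gives $n\ge(m-2)^t\ge m^{t/2}$, and therefore
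$$|\mathcal F|=m^N\le n^{2N/t}.$$

For (1), the function $Z\mapsto\varphi([N]\setminus Z)$ also has degree at most $t$. Lemma~\ref{lemma_cube} with $\sigma=s+1$ gives $N/t\le2(s+1)^{2^t}$.

For (2), the coefficient $c_U$ depends only on $|U|$, so $\varphi(Z)=\sum_{i\le t}c_i\binom{|Z|}i$. Theorem~\ref{theorem_values} with $Q=1$ gives $N/t<4(s+1)$.
\end{proof}

\section{Conclusion}\label{sec_conclusion}

We studied how the size of an $L$-system modulo a prime power depends on $s=|L|$. For families governed by a Johnson, Grassmann or Hamming scheme, we lowered the exponent from $2^{s-1}$ to $O(s)$, which is the correct order. For families of product type and bounded degree, we lowered it to a polynomial in $s$. So a family of product type over an alphabet of size at least $4$ can have a superpolynomial exponent only if it comes from a polynomial that is not symmetric and whose degree grows with $s$.

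The following problems remain.

\begin{itemize}
\item[(1)] Our proofs use the structure of the index set, and they do not improve the bound of \cite{BFKS} for arbitrary families.
\begin{problem}
Answer Question~\ref{question_main} in general, or at least for families of product type and arbitrary degree.
\end{problem}

\item[(2)] By Remark~\ref{remark_square}, the best coefficient of $s$ in Theorem~\ref{theorem_main} lies between $3/2$ and $4$.
\begin{problem}
Determine this coefficient.
\end{problem}

\item[(3)] The bound in Lemma~\ref{lemma_cube} is probably far from sharp.
\begin{problem}
Under the hypotheses of Lemma~\ref{lemma_cube}, is $N\le C_t\,\sigma$ for a constant $C_t$ depending only on $t$?
\end{problem}
\end{itemize}

\end{document}
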